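\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sE}{\mathbb{E}}
\newcommand{\sP}{\mathbb{P}}
\newcommand{\sN}{\mathbb{N}}
\newcommand{\sY}{\mathbb{Y}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\title{A short proof of convergence for\\ GREM-like K processes as the depth diverges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fontes and Peixoto that the GREM-like K
process with $n$ levels converges, as $n\to\infty$, to a c\`adl\`ag process with
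infinitely many levels. Given the earlier levels, an increment of the level $n$
clock has an exactly stable law. As a result, the successive clocks change the
logarithm of the length of an interval by summable amounts. This one estimate
gives both the existence and the nontriviality of the limiting clocks. It also
improves the convergence in probability to almost sure convergence.
\end{abstract}

\section{Introduction}

K processes describe trap models on time scales at which they are near
equilibrium. The one level process was studied by Fontes and Mathieu~\cite{FM}.
Fontes, Gava and Gayrard~\cite{FGG} constructed a version $X_n$ on a tree with
$n$ levels and showed that, with suitable Poisson parameters, it is a scaling
limit of the GREM-like trap model of Sasaki and Nemoto~\cite{SN}. Fontes and
Peixoto~\cite{FP} then proved that $X_n$ converges in probability as
$n\to\infty$, provided that the indices $\alpha_n$ of the Poisson parameters
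tend to $1$ fast enough; see also the thesis~\cite{P} and the journal
article~\cite{FP2}.\footnote{All comparisons and numbered references below are
to the text of~\cite{FP}. We have not checked them against~\cite{P,FP2}, which
to our knowledge use the same martingale method. We know of no other proof.}

Our purpose is to give a simpler proof of their theorem. The process $X_n$ is
built from $X_{n-1}$ by a time change, the clock $\Xi_n$. The difficulty is to
show that the compositions $\theta_k^n=\Xi_n\circ\cdots\circ\Xi_k$ have a limit
which neither explodes nor collapses an interval to a point. In~\cite{FP} the
environment is frozen and the last clock is multiplied by correcting factors,
themselves martingale limits, so that the compositions become martingales.
Nontriviality comes from upper and lower moment recursions for nested Laplace
exponents. The factors are then removed by a Fourier estimate, and uniform
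convergence is obtained from a tightness criterion and a decomposition into
subordinators.

Here the environment is not frozen: that of level $n$ is revealed together with
the dynamics of level $n$. Given the earlier levels, $\Xi_n$ then turns an
interval of length $\ell$ into one whose length $\ell'$ is exactly
$\alpha_n$-stable, with a scale that is easy to bound on both sides. This gives
\[
 \sE\big[\,|\log(\ell'/\ell)|\;\big|\;\text{earlier levels}\,\big]
 \le \eta_n\,(1+|\log \ell|),\qquad \sum_n\eta_n<\infty .
\]
So the logarithms of the successive lengths converge, which rules out explosion
and collapse at the same time. The estimate also says that the deep clocks
compose to nearly the identity, and uniform convergence follows by monotonicity.

Several ingredients are borrowed. The constants $d_n$ and the formula
\eqref{eq:quenched} below appear in~\cite{FP}, and the passage from clocks to
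processes uses essentially their piecewise linear time change. Taking logarithms
is the classical way to study Neveu's branching process~\cite{N}, which is a
composition of independent stable subordinators~\cite{BL}. Gayrard and
G\"un~\cite{GG} found such compositions as the clocks of the GREM-like trap
model in its aging regime. Our clocks are neither independent nor stable
subordinators, but following one interval at a time makes this irrelevant.

Section~\ref{sec:model} contains the definitions and the theorem. The one level
estimate is proved in Section~\ref{sec:prelim} and iterated in
Section~\ref{sec:clocks}, where we also check that our limiting clocks are those
of~\cite{FP}. Section~\ref{sec:conv} completes the proof. No result
of~\cite{FP} or~\cite{FGG} is assumed.

\section{Model and main result}\label{sec:model}

We use the construction and notation of~\cite{FP}. Let $\sN_*=\{1,2,\ldots\}$,
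$\overline{\sN}_*=\sN_*\cup\{\infty\}$ and $\sN_*^0=\{\emptyset\}$, and write
$vx$ for the word $v$ followed by the letter $x$. Fix
$0<\alpha_1<\alpha_2<\cdots<1$ with $\eps_n:=1-\alpha_n\to0$, and put
\begin{equation}\label{eq:mu}
 \mu_n(dt):=c_n\,t^{-1-\alpha_n}\,dt\quad(t>0),\qquad
 c_n:=\frac{\alpha_n}{\Gamma(1-\alpha_n/\alpha_{n+1})}.
\end{equation}
Level $n\ge1$ consists of the following objects, all independent of each other
and of the other levels:
\begin{itemize}
\item for each $v\in\sN_*^{n-1}$, a Poisson point process with intensity
 $\mu_n$, whose points are $\gamma_n(v1)>\gamma_n(v2)>\cdots$ (the
 \emph{environment});
\item for each $x\in\sN_*$, a rate $1$ Poisson process with points
 $0<\sigma_1^{n,x}<\sigma_2^{n,x}<\cdots$ (the \emph{marks} of level $n$);
\item mean $1$ exponential variables $T_i^{n,x}$, $i,x\in\sN_*$.
\end{itemize}
Let $\FF_n$ be the $\sigma$-algebra generated by levels $1,\ldots,n$,
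environment included, and let $\FF_0$ be trivial. The symbols $\sP$ and $\sE$
refer to all of this randomness.

Starting from $X_0\equiv\emptyset$, the \emph{clock} $\Xi_n$ and the \emph{$n$
level K process} $X_n=(X_{n,1},\ldots,X_{n,n})$ are given by
\begin{align}
 \Xi_n(t)&:=\sum_{x,i:\ \sigma_i^{n,x}\le t}
   \gamma_n\big(X_{n-1}(\sigma_i^{n,x})\,x\big)\,T_i^{n,x},\label{eq:clock}\\
 X_n(t)&:=\begin{cases}
  \big(X_{n-1}(\Xi_n^{-1}(t)),x\big)&\text{if }
    t\in\bigcup_i\big[\Xi_n(\sigma_i^{n,x}-),\Xi_n(\sigma_i^{n,x})\big),\\
  \big(X_{n-1}(\Xi_n^{-1}(t)),\infty\big)&\text{if there is no such }x,
 \end{cases}\label{eq:X}
\end{align}
where $\Xi_n^{-1}(t)=\inf\{r\ge0:\Xi_n(r)>t\}$.
Proposition~\ref{prop:level} will confirm that this recursion makes sense. For
$k\le n$ let
\[
 \theta_k^n:=\Xi_n\circ\cdots\circ\Xi_k .
\]
The \emph{nontriviality condition} of~\cite{FP} is
\begin{equation}\label{eq:cond}
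 \sum_{n\ge1}\frac{1-\alpha_{n+1}}{1-\alpha_n}<\infty .
\end{equation}
Under it, Theorem~\ref{thm:clocks} provides strictly increasing limits
$\theta_k^\infty=\lim_n\theta_k^n$.

\begin{definition}\label{def:Y}
The \emph{infinite level K process} is $\sY=(Y_k)_{k\ge1}$, where
\[
 Y_k(t):=\begin{cases}
  x&\text{if }t\in\bigcup_i\big[\theta_k^\infty(\sigma_i^{k,x}-),
    \theta_k^\infty(\sigma_i^{k,x})\big),\\
  \infty&\text{if there is no such }x.
 \end{cases}
\]
\end{definition}

Finite and infinite words over $\overline{\sN}_*$ are compared in the metric
\[
 \rho(y,z):=\sum_{k\ge1}2^{-k}\rho_0(y_k,z_k),\qquad
 \rho_0(x,x'):=|1/x-1/x'|,
\]
with $1/\infty=0$. A finite word is padded with an extra letter, at
$\rho_0$-distance $1$ from all the others.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:cond}. Almost surely, $\sY$ is c\`adl\`ag for $\rho$, and
$X_n\to\sY$ in the associated Skorohod ($J_1$) topology. In particular
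$X_n\to\sY$ in probability.
\end{theorem}

With convergence in probability, this is Theorem~2.7 of~\cite{FP}.

\section{Preliminaries}\label{sec:prelim}

This section concerns a single level. Call $f:[0,\infty)\to[0,\infty)$
\emph{proper} if it is c\`adl\`ag, strictly increasing and unbounded, with
$f(0)=0$. Compositions of proper functions are proper. Let $S_n$ be a positive
stable variable with $\sE e^{-\lambda S_n}=\exp(-\lambda^{\alpha_n})$, and set
\[
 h(t):=\frac{t}{1+t},\qquad
 d_n:=\int h\,d\mu_n=c_n\Gamma(\alpha_n)\Gamma(1-\alpha_n).
\]
For measurable $f\ge0$ and $\lambda>0$ we will use the scaling relation
\begin{equation}\label{eq:scaling}
 \int f(\lambda t)\,\mu_n(dt)=\lambda^{\alpha_n}\int f\,d\mu_n ,
\end{equation}
and Campbell's formula~\cite[Section~3.2]{K}: if $\Pi$ is a Poisson point
process with intensity $\mu$, then
$\sE\exp\{-\sum_{t\in\Pi}f(t)\}=\exp\{-\int(1-e^{-f})\,d\mu\}$.

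\begin{proposition}\label{prop:level}
For every $n\ge1$ the following hold.
\begin{enumerate}
\item[(i)] Almost surely $\Xi_n$ is well defined and proper, and
 $X_n(t)\in\sN_*^n$ for Lebesgue almost every $t$.
\item[(ii)] Let $0\le a<b<\infty$ be $\FF_{n-1}$-measurable, $\ell:=b-a$ and
 $\ell':=\Xi_n(b)-\Xi_n(a)$. Then $\ell'=A^{1/\alpha_n}S$, where $S$ is
 independent of $\FF_{n-1}$ and distributed as $S_n$, and $A$ is
 $\FF_{n-1}$-measurable with
 \begin{equation}\label{eq:A}
  d_n\,\ell\,(1+\ell)^{-\eps_n}\le A\le d_n\,\ell .
 \end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By induction we may assume that, almost surely, $X_{n-1}(t)\in\sN_*^{n-1}$ for
almost every $t$; this is trivial for $n=1$. The marks of level $n$ have
densities and are independent of $\FF_{n-1}$. So almost surely $X_{n-1}$ lies in
$\sN_*^{n-1}$ at each of them, and all terms of~\eqref{eq:clock} are defined.
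Until finiteness is known, read $\ell'$ as the sum of the terms with marks in
$(a,b]$.

For $v\in\sN_*^{n-1}$ let $L_v$ be the Lebesgue measure of
$B_v:=\{t\in(a,b]:X_{n-1}(t)=v\}$, so that $\sum_vL_v=\ell$. Given $\FF_{n-1}$
and $\gamma_n$, the counts $\#\{i:\sigma_i^{n,x}\in B_v\}$, indexed by $(v,x)$,
are independent Poisson variables with means $L_v$. Each mark counted adds to
$\ell'$ an independent exponential variable of mean $\gamma_n(vx)$. Hence, for
$\lambda>0$,
\begin{equation}\label{eq:quenched}
 \sE\big[e^{-\lambda\ell'}\,\big|\,\FF_{n-1},\gamma_n\big]
 =\prod_v\exp\Big\{-L_v\sum_xh\big(\lambda\gamma_n(vx)\big)\Big\}.
\end{equation}
Now integrate over $\gamma_n$. The factors involve independent point processes,
so Campbell's formula and~\eqref{eq:scaling} give
\begin{equation}\label{eq:stable}
 \sE\big[e^{-\lambda\ell'}\,\big|\,\FF_{n-1}\big]=e^{-A\lambda^{\alpha_n}},
 \qquad A:=\sum_v\int\big(1-e^{-L_vh(t)}\big)\,\mu_n(dt).
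\end{equation}
Since $h(z)\le1-e^{-z}\le z$ for $z\ge0$, we have for every $L\ge0$
\[
 \frac{L}{1+L}\,h\big((1+L)t\big)=h\big(Lh(t)\big)\le1-e^{-Lh(t)}\le Lh(t).
\]
By~\eqref{eq:scaling}, the term of $A$ with index $v$ thus lies between
$d_nL_v(1+L_v)^{-\eps_n}$ and $d_nL_v$. Using $L_v\le\ell$ and summing, we
get~\eqref{eq:A}. In particular $0<A<\infty$, and~\eqref{eq:stable} proves (ii).

Applied to rational $a<b$, (ii) shows that $\Xi_n$ is almost surely finite and
strictly increasing. It is c\`adl\`ag and vanishes at $0$ by~\eqref{eq:clock}.
It is unbounded because
$\sE e^{-\Xi_n(t)}\le\exp\{-d_nt(1+t)^{-\eps_n}\}\to0$ as $t\to\infty$. As
$\Xi_n$ is the sum of its jumps, the intervals
$[\Xi_n(\sigma_i^{n,x}-),\Xi_n(\sigma_i^{n,x}))$ cover almost all of
$[0,\infty)$. On such an interval $X_n$ equals
$(X_{n-1}(\sigma_i^{n,x}),x)\in\sN_*^n$. This proves (i) and closes the
induction.
\end{proof}

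\begin{corollary}\label{cor:log}
Let $\eta_n:=(\eps_n+|\log d_n|)/\alpha_n+\sE|\log S_n|$. In the setting of
Proposition~\ref{prop:level}(ii),
\[
 \sE\big[\,|\log(\ell'/\ell)|\,\big|\,\FF_{n-1}\big]
 \le\eta_n\,(1+|\log\ell|).
\]
\end{corollary}

\begin{proof}
By~\eqref{eq:A}, $\log(\ell'/\ell)=\log S+(\log d_n+\eps_nu)/\alpha_n$ for some
$u$ between $-\log(1+1/\ell)$ and $\log\ell$. Any such $u$ satisfies
$|u|\le1+|\log\ell|$.
\end{proof}

\begin{lemma}\label{lem:sum}
Under~\eqref{eq:cond}, $\sum_n\eta_n<\infty$.
\end{lemma}

\begin{proof}
Since $\eps_{n+1}/\eps_n\to0$, we have $\sum_n\sqrt{\eps_n}<\infty$. From
$\Gamma(1+z)=z\Gamma(z)$ and $0<1-\alpha_n/\alpha_{n+1}<\eps_n$ we get
\[
 d_n=\frac{\Gamma(2-\eps_n)\,\Gamma(1+\eps_n)}
 {\alpha_{n+1}\,\Gamma(2-\alpha_n/\alpha_{n+1})}
 \Big(1-\frac{\eps_{n+1}}{\eps_n}\Big)
 =\big(1+O(\eps_n)\big)\Big(1-\frac{\eps_{n+1}}{\eps_n}\Big),
\]
so $\sum_n|\log d_n|<\infty$.

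Let $T$ be a mean $1$ exponential variable independent of $S_n$. Then
$\sP(T/S_n>u)=\sE e^{-uS_n}=\exp(-u^{\alpha_n})$, which is the identity of
Shanbhag and Sreehari~\cite{SS}:
\begin{equation}\label{eq:SS}
 T/S_n\overset{d}{=}T^{1/\alpha_n}.
\end{equation}
Thus $\log S_n=\log T-\log(T/S_n)$ is square integrable. Comparing the means and
variances of the logarithms in~\eqref{eq:SS} gives
\[
 \sE\log S_n=(1-\alpha_n^{-1})\,\sE\log T,\qquad
 \Var\log S_n=(\alpha_n^{-2}-1)\Var\log T .
\]
Both are $O(\eps_n)$, so $\sE|\log S_n|=O(\sqrt{\eps_n})$ is summable too.
\end{proof}

\section{Limiting clocks}\label{sec:clocks}

We now follow an interval through all the levels.

\begin{theorem}\label{thm:clocks}
Assume~\eqref{eq:cond}. Almost surely, for every $k$, the clocks $\theta_k^n$
converge uniformly on compact sets, as $n\to\infty$, to a proper function
$\theta_k^\infty$.
\end{theorem}

\begin{proof}
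Fix $k$ and rationals $0\le a<b$. Let $\ell_{k-1}:=b-a$, let
$\ell_n:=\theta_k^n(b)-\theta_k^n(a)$ for $n\ge k$, and put
\[
 V_n:=1+|\log(b-a)|+\sum_{j=k}^n|\log(\ell_j/\ell_{j-1})|
 \ \ge\ 1+|\log\ell_n| \qquad(n\ge k-1).
\]
The length $\ell_n$ is the increment of $\Xi_n$ over an $\FF_{n-1}$-measurable
interval of length $\ell_{n-1}$. So Corollary~\ref{cor:log} gives
$\sE V_n\le(1+\eta_n)\sE V_{n-1}$, and therefore
\begin{equation}\label{eq:total}
 \sE\sum_{j\ge k}|\log(\ell_j/\ell_{j-1})|\le\delta_k\big(1+|\log(b-a)|\big),
 \qquad\delta_k:=\prod_{j\ge k}(1+\eta_j)-1 .
\end{equation}
By Lemma~\ref{lem:sum}, $\delta_k$ is finite and tends to $0$ as $k\to\infty$.
In particular, almost surely, for all $k$ and all rationals $0\le a<b$,
\begin{equation}\label{eq:positive}
 \theta_k^n(b)-\theta_k^n(a)\ \text{ converges to a limit in }(0,\infty).
\end{equation}

Next choose $m_1<m_2<\cdots$ with $\sum_j\delta_{m_j+1}<\infty$.
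By~\eqref{eq:total} with $a=0$ and $b=t$, almost surely
$\sum_j\sup_{n>m_j}|\log(\theta_{m_j+1}^n(t)/t)|<\infty$ for every rational
$t>0$. For $R,q\in\sN_*$, monotonicity gives
\[
 \omega_m(R):=\sup_{n>m}\,\sup_{t\le R}|\theta_{m+1}^n(t)-t|
 \le\frac1q+\max_{1\le i\le qR}\,\sup_{n>m}
 \Big|\theta_{m+1}^n\Big(\frac iq\Big)-\frac iq\Big| .
\]
Hence, almost surely, $\omega_{m_j}(R)\to0$ as $j\to\infty$, for every $R$.

The rest is deterministic. Given $k,M\in\sN_*$, by~\eqref{eq:positive} there is
an integer $R\ge\sup_m\theta_k^m(M)$. Since
$\theta_k^n=\theta_{m+1}^n\circ\theta_k^m$,
\[
 \sup_{t\le M}|\theta_k^n(t)-\theta_k^m(t)|\le\omega_m(R)\qquad(n>m\ge k).
\]
Taking $m=m_j$ with $j$ large, we see that $(\theta_k^n)_n$ is uniformly Cauchy
on $[0,M]$. The limit $\theta_k^\infty$ is c\`adl\`ag, vanishes at $0$, and is
strictly increasing by~\eqref{eq:positive}. Finally,
$\theta_k^\infty=\theta_{m+1}^\infty\circ\theta_k^m$ and $\theta_k^m$ is
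unbounded, so for all $R$ and all $m\ge k$,
\[
 \sup_t\theta_k^\infty(t)\ge\theta_{m+1}^\infty(R)\ge R-\omega_m(R).
\]
Thus $\theta_k^\infty$ is unbounded.
\end{proof}

In~\cite[Theorem~4.4]{FP}, $\theta_k^\infty$ is introduced as the right
continuous function which, on a deterministic countable dense set, is the almost
sure limit of certain adjusted clocks $\widetilde\theta_k^n$. We check that this
is the same function, so that $\sY$ is the same process. Nothing else depends on
this check.

For $v\in\sN_*^k$ and $n\ge k$ let
\[
 W_n(v):=\sum_{y\in\sN_*^n:\ y|_k=v}\ \prod_{j=k+1}^n
 \gamma_j(y|_j)^{\alpha_{n+1}},\qquad W(v):=\lim_{n\to\infty}W_n(v),
\]
where $y|_j=(y_1,\ldots,y_j)$. Define $\widetilde\Xi_n$ by~\eqref{eq:clock} with
each $\gamma_n(y)$ replaced by $\gamma_n(y)W(y)$. The adjusted clocks are
$\widetilde\theta_k^n:=\widetilde\Xi_n\circ\theta_k^{n-1}$, $n>k$.

\begin{proposition}\label{prop:same}
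Assume~\eqref{eq:cond}. The limits $W(v)$ exist almost surely, and for all $k$
and $t\ge0$ we have $\widetilde\theta_k^n(t)\to\theta_k^\infty(t)$ almost
surely.
\end{proposition}

\begin{proof}
For existence we repeat the argument of~\cite[Proposition~3.4]{FP}.
By~\eqref{eq:mu},
$\int(1-\exp(-\lambda t^{\alpha_{n+1}}))\,\mu_n(dt)
=\lambda^{\alpha_n/\alpha_{n+1}}$, so Campbell's formula gives
\[
 \sE\big[e^{-\lambda W_n(v)}\,\big|\,\FF_{n-1}\big]
 =\exp\{-\lambda^{\alpha_n/\alpha_{n+1}}W_{n-1}(v)\},\qquad W_k(v)=1 .
\]
Thus $e^{-W_n(v)}$ is a bounded martingale, and
$\sE e^{-\lambda W_n(v)}=\exp(-\lambda^{\alpha_{k+1}/\alpha_{n+1}})$. Hence
$W(v)$ exists and is distributed as $S_{k+1}$.

The variables $W(y)$, $y\in\sN_*^n$, are i.i.d.\ and independent of $\FF_n$. By
the marking and mapping theorems~\cite{K} and~\eqref{eq:scaling}, the sets
$\{\gamma_n(vx)W(vx):x\in\sN_*\}$, $v\in\sN_*^{n-1}$, are independent Poisson
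point processes with intensity $\sE[S_{n+1}^{\alpha_n}]\,\mu_n$. Taking moments
of order $-\alpha_n$ in~\eqref{eq:SS} at level $n+1$ gives
$\sE[S_{n+1}^{\alpha_n}]=\Gamma(1-\alpha_n/\alpha_{n+1})/\Gamma(1-\alpha_n)$.

The order of the points played no role in Proposition~\ref{prop:level}(ii). So
Corollary~\ref{cor:log} holds for $\widetilde\Xi_n$, with $d_n$ replaced by
$d_n\sE[S_{n+1}^{\alpha_n}]=\Gamma(1+\alpha_n)=1+O(\eps_n)$. The resulting
constants $\widetilde\eta_n$ are again summable. For $t>0$,
by~\eqref{eq:total},
\[
 \sum_{n>k}\sE\big|\log\big(\widetilde\theta_k^n(t)/\theta_k^{n-1}(t)\big)\big|
 \le(1+\delta_k)(1+|\log t|)\sum_{n>k}\widetilde\eta_n<\infty ,
\]
so the ratio tends to $1$ almost surely. At $t=0$ all the clocks vanish.
\end{proof}

\section{Convergence}\label{sec:conv}

It remains to pass from the clocks to the processes. Assume~\eqref{eq:cond}, and
write $X_\infty:=\sY$ and $X_{\infty,k}:=Y_k$. For a mark $\sigma$ of level $k$
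and $k\le n\le\infty$, let
\[
 I_k^n(\sigma):=\big[\theta_k^n(\sigma-),\theta_k^n(\sigma)\big).
\]
For fixed $k$ and $n$ these intervals are disjoint, the marks being almost
surely distinct.

\begin{lemma}\label{lem:coord}
Almost surely, for every $k$ and every $k\le n\le\infty$:
\begin{enumerate}
\item[(i)] for $x\in\sN_*$, $X_{n,k}(t)=x$ if and only if
 $t\in\bigcup_iI_k^n(\sigma_i^{k,x})$;
\item[(ii)] for $k\le m<n$ and every mark $\sigma$ of level $k$,
 $\theta_{m+1}^n$ maps the endpoints of $I_k^m(\sigma)$ to those of
 $I_k^n(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=k$, (i) is~\eqref{eq:X}. Let $k<n<\infty$, $\sigma=\sigma_i^{k,x}$ and
$I_k^{n-1}(\sigma)=[a,b)$. Being $\FF_{n-1}$-measurable, $a$ and $b$ are almost
surely not marks of level $n$. So $\Xi_n$ is continuous at both, and
$I_k^n(\sigma)=[\Xi_n(a),\Xi_n(b))$. Since $\Xi_n^{-1}(t)\ge s$ is equivalent to
$t\ge\Xi_n(s-)$, we also see that $\Xi_n^{-1}(t)\in I_k^{n-1}(\sigma)$ if and
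only if $t\in I_k^n(\sigma)$. Both claims follow for finite $n$ by induction.
For $n=\infty$, (i) is Definition~\ref{def:Y}, and (ii) passes to the limit
because uniform convergence implies convergence of left limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a realization for which all the $\theta_k^n$, $n\le\infty$, are proper and
the conclusions of Theorem~\ref{thm:clocks} and Lemma~\ref{lem:coord} hold. For
$k\le n\le\infty$,
\[
 \frac1{X_{n,k}}=\sum_{x\ge1}\frac1x\sum_{i\ge1}
 \mathbf 1_{I_k^n(\sigma_i^{k,x})} .
\]
Each inner sum is c\`adl\`ag, because its intervals move off to infinity. By
disjointness the series in $x$ converges uniformly. So all coordinates are
c\`adl\`ag. As $\rho$ induces the product topology, every $X_n$ and $\sY$ are
c\`adl\`ag.

For Skorohod convergence it suffices~\cite[Chapter~3, Proposition~5.3]{EK} to
find increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ such that, uniformly
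for $t$ in compact sets,
\begin{equation}\label{eq:J1}
 \lambda_n(t)\to t\qquad\text{and}\qquad
 \rho\big(X_n(t),\sY(\lambda_n(t))\big)\to0 .
\end{equation}

Fix $m$. The endpoints of the intervals $I_k^m(\sigma_i^{k,x})$, with $k,x\le m$
and $i\ge1$, form an unbounded locally finite set. List them, together with $0$,
as $0=s_0<s_1<\cdots$. For $m<n\le\infty$ put $s_j^n:=\theta_{m+1}^n(s_j)$.
Since $\theta_{m+1}^n$ is proper, $(s_j^n)_j$ increases strictly from $0$ to
$\infty$. By Lemma~\ref{lem:coord}, for $k,x\le m$ and
$t\in[s_j^n,s_{j+1}^n)$,
\begin{equation}\label{eq:match}
 X_{n,k}(t)=x\iff X_{m,k}(s_j)=x .
\end{equation}

Let $\lambda_n^m$ send $s_j^n$ to $s_j^\infty$ for every $j$, and be linear in
between. Since $s_j^n\to s_j^\infty$ for each $j$, these homeomorphisms tend to
the identity uniformly on compact sets as $n\to\infty$. By~\eqref{eq:match},
used for $n$ and for $\infty$, the values $X_{n,k}(t)$ and $Y_k(\lambda_n^m(t))$
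with $k\le m$ are either equal or both larger than $m$. Therefore
\[
 \sup_{t\ge0}\rho\big(X_n(t),\sY(\lambda_n^m(t))\big)\le\frac1m+2^{-m}
 \qquad(n>m).
\]
Taking $\lambda_n:=\lambda_n^{m(n)}$, with $m(n)\to\infty$ slowly enough, we
obtain~\eqref{eq:J1}.
\end{proof}

\begin{remark}
Outside Proposition~\ref{prop:same}, the value of $c_n$ and
condition~\eqref{eq:cond} were used only to get $\sum_n\eta_n<\infty$. Since
$d_n=c_n\pi/\sin(\pi\eps_n)$, Theorems~\ref{thm:main} and~\ref{thm:clocks} hold
for any positive constants $c_n$ such that
\[
 \sum_n\sqrt{1-\alpha_n}<\infty\qquad\text{and}\qquad
 \sum_n\Big|\frac{c_n}{1-\alpha_n}-1\Big|<\infty .
\]
An example is $c_n=1-\alpha_n=(n+1)^{-3}$. Thus the exact choice of $c_n$
in~\eqref{eq:mu}, on which the martingale method depends
(see~\cite[Remark~5.14]{FP}), is not needed for convergence.
\end{remark}

\end{document}
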